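\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\downarrow}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{oproblem}[theorem]{Open Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\begin{abstract}
We prove that, in each finite rank $n\geq 3$, all geometric lattices with infinite lines that are built by principal one-point extensions are elementarily equivalent. Their theory is decidable, stable, not superstable and $(n-2)$-ample, and it interprets no infinite group. The same holds over any finite matroid of rank at most $n$. In rank $3$ we axiomatize this theory and show that it is the theory of the monster model of $(\K^3_+,\preccurlyeq^+)$, which solves a problem of Hyttinen and Paolini. Between planes with infinite lines, their relation $\preccurlyeq^+$ is exactly the relation of elementary substructure.
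\end{abstract}

\title[The Elementary Theory of Principal Geometric Lattices]{Back to First Order: The Elementary Theory of Principal Geometric Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The first-order theory of freely constructed geometries is well understood for systems of points and lines. The free projective planes are all elementarily equivalent, and their theory is strictly stable \cite{HP2}. The same is true of free generalized polygons \cite{AT}, and of free Steiner systems, nets, affine planes and projective M\"obius planes \cite{PQ}. In \cite{PQ} geometries of higher rank are left for later work.

Here we treat geometric lattices of arbitrary finite rank $n$. Their basic free construction is the \emph{principal extension}, which places a new point as freely as possible on a given flat. Hyttinen and Paolini \cite{HP1} used it in their search for classes of geometric lattices that are stable and have a monster model. They showed that the planes built in this way form such a class, but one that violates the Smoothness Axiom for abstract elementary classes ($\mathrm{AEC}$s). By allowing ill-founded constructions, and then weakening the notion of strong submodel, they obtained a stable $\mathrm{AEC}$ of planes $(\K^3_+,\preccurlyeq^+)$. Their stability results are confined to rank $3$, and their paper ends by asking for the first-order theory of the monster model of this class.

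We show that behind these non-elementary classes there is, in every rank, a single complete first-order theory. Any two geometric lattices of rank $n$ that have infinite lines and are built by principal extensions, well-founded or not, are elementarily equivalent. Strong embeddings between them are elementary, and their common theory $T_n$ is decidable (Theorem \ref{main}). No genericity is assumed: for instance, all the points may have been added on lines. The theory $T_n$ is stable and interprets no infinite group (Theorem \ref{stable}), but it is not superstable (Theorem \ref{unsuper}). Its forking is $(n-2)$-ample (Theorem \ref{ample}), so from rank $4$ on it is not $\mathrm{CM}$-trivial. All of this holds over an arbitrary finite base. Hence every finite geometric lattice of rank $n$ is a sublattice of one of the same rank, with infinite lines, whose theory is stable and decidable.

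For planes we give explicit axioms for $T_3$ and prove that it is the theory asked for in \cite{HP1}. The relation $\preccurlyeq^+$, which was introduced there in order to obtain an $\mathrm{AEC}$, turns out to be the relation of elementary substructure as soon as lines are infinite (Theorems \ref{plus} and \ref{monster}). Two further points left open in \cite{HP1} are settled on the way. Ill-founded constructions produce more lattices than well-founded ones (Corollary \ref{different}), and $(\K^3_+,\preccurlyeq^+)$ is stable only in the cardinals $\kappa$ with $\kappa^\omega=\kappa$ (Theorem \ref{monster}). For $n\geq4$ we do not obtain explicit axioms in the vocabulary of lattices, and in no rank do we determine the exact degree of ampleness.

The difficulty in higher rank is that a dependence between a few points can be caused by points arbitrarily far back in the construction. We handle this by naming, for each point, the flat on which it was placed. The points of a flat $G$ that were not placed inside $G$ then form a basis of $G$, and these bases allow us to cut any construction down to a finite one (Lemma \ref{extension}). The strategy of studying a structure as a reduct of a directed one with trivial forking is due to Evans \cite{E1,E2}, who used it to build ample stable theories without groups. Other such theories come from free pseudospaces \cite{BMZ,Tent}. Linear orders that record a free construction, and the idea of changing them, come from the work on free planes \cite{HP2,PQ}; a construction is already read backwards in \cite{HP1}. In the finite case our bases reflect Mason's $\alpha$-function \cite{Mason}, whose relation to Hrushovski's constructions is explained in \cite{E3}. That relation underlies the closest earlier first-order results, Paolini's $\omega$-stable plane \cite{Pao} and Mermelstein's $\omega$-stable generic flat pregeometry \cite{Mer}. We use no predimension.

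\section{Principal Geometries}

Fix $n\geq3$. A \emph{geometry} is a geometric lattice of rank $n$, viewed as a structure in the vocabulary $L=\{0,1,\vee,\wedge\}$. Geometries form a finitely axiomatizable class. The elements of a geometry $M$ are its \emph{flats}, $r$ is its rank function, and $P(M)$ is its set of points. We say that $M$ has \emph{infinite lines} if every flat of rank $2$ contains infinitely many points. For $X\subseteq P(M)$ and a flat $G$ we put
\[
r(X)=r(\textstyle\bigvee X),\qquad \gen X=\{\bigvee A: A\subseteq X\}\cup\{1\},\qquad G_X=\bigvee\{p\in X:p\leq G\}.
\]
The symbol $\prec$ always means elementary substructure. For stability theory we refer to \cite{TZ}.

By Crapo's theorem \cite{Crapo}, for each flat $F$ of rank at least $2$ there is an extension of $M$ by one point $p$ in which a flat $G$ of $M$ contains $p$ if and only if $F\leq G$. This is the \emph{principal extension} on $F$.

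\begin{definition}[\cite{HP1}]
Let $A$ and $B$ be geometries, with $A$ a substructure of $B$.
\begin{enumerate}[i)]
\item We write $A\preccurlyeq^*B$ if $P(B)-P(A)$ has a linear order with two properties. First, each point gives a principal extension of the geometry generated by $A$ and the earlier points. Second, each flat of $B$ outside $A$ \emph{appears at} some point $p$: it is a join of points of $A$ and points up to $p$, but not of points of $A$ and points before $p$.
\item $B$ is \emph{quasi principal} if $A\preccurlyeq^*B$ for some Boolean algebra $A$ with $n$ atoms. It is \emph{principal} if moreover the order can be taken to be a well-order. The two classes are denoted by $\K^n_*$ and $\K^n$.
\end{enumerate}
\end{definition}

Concatenation of orders shows that $\preccurlyeq^*$ is transitive. It will be convenient to let constructions start from an arbitrary finite matroid.

\begin{quote}
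\textbf{Convention.} $C$ is a fixed finite simple matroid of rank at most $n$, possibly empty, with a fixed linear order. Geometries contain $C$ as a set of points, and $L(C)$ is $L$ with constants for these points.
\end{quote}

\begin{definition}
Let $\lhd$ be a linear order of $P(M)$ which begins with $C$. For a flat $G\neq1$, let $b(G)$ be the set of points of $G$ that are not in the span of the earlier points of $G$. Put $b(1)=\emptyset$. We call $\lhd$ a \emph{construction order}, and $(M,\lhd)$ an \emph{ordered geometry}, if:
\begin{enumerate}[(O1)]
\item $b(G)$ is a basis of $G$ for every $G\neq1$;
\item for every point $p\notin C$ there is a least flat $\pi(p)\in\gen{\{q:q\lhd p\}}$ containing $p$.
\end{enumerate}
We call $\pi(p)$ the \emph{parent} of $p$, and $p$ a \emph{child} of $\pi(p)$. Children of $1$ are called \emph{free}. An ordered geometry is \emph{rich} if every flat of rank at least $2$ has infinitely many children.
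\end{definition}

Both $b$ and $\pi$ are definable from $\lhd$. So the ordered geometries, those with infinite lines, and the rich ones form three recursively axiomatizable classes in $L(C)\cup\{\lhd\}$. Note also that $b(G)\cap C$ depends only on which points of $C$ lie in $G$, for $G\neq 1$.

\begin{lemma}\label{basic}
In an ordered geometry the following hold.
\begin{enumerate}[i)]
\item If $I$ is an initial segment and $G\neq1$, then $b(G_I)=b(G)\cap I$. In particular, the points of $b(\pi(p))$ precede $p$.
\item If $p\notin C$ and $p\leq G\neq1$, then $p\in b(G)$ if and only if $\pi(p)\not\leq G$.
\item $b(G\wedge H)\subseteq b(G)\cup b(H)\cup C$.
\item Parents have rank at least $2$. The last of three distinct points on a line is a child of that line, unless it lies in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $b(G)=\{q_1\lhd\dots\lhd q_k\}$, and let $G_j$ be the span of the points of $G$ before $q_j$. Then $G_1<\dots<G_k<G$ and $r(G)=k$, so $G_j=q_1\vee\dots\vee q_{j-1}$. Hence $b(G)\cap I$ is a basis of $G_I$. It is contained in $b(G_I)$ by definition, so the two sets are equal.

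ii) If $p\notin b(G)$, then the span of the earlier points of $G$ contains $p$, and so it contains $\pi(p)$. If $\pi(p)\leq G$, then $\pi(p)\neq1$, so $\pi(p)$ is spanned by points of $G$ before $p$.

iii) Let $p\in b(G\wedge H)-C$. By ii) we may assume that $\pi(p)\not\leq G$. Then $G\neq1$ and $p\in b(G)$.

iv) A point is not a join of other points, so $\pi(p)\neq p$. The second statement follows from this and ii).
\end{proof}

\begin{proposition}\label{compare}
If $A$ is ordered and $A\preccurlyeq^*B$, then the order of $A$ followed by a witness for $A\preccurlyeq^*B$ is a construction order of $B$. Conversely, if $I\supseteq C$ is an initial segment of rank $n$ in an ordered geometry $B$, then $\gen I\preccurlyeq^*B$.
\end{proposition}

\begin{proof}
In the first statement (O2) is immediate, and so is (O1) for flats of $A$. If $G\notin A$ appears at $p$, let $G'$ be the span of the points of $G$ before $p$. Then $G'<G=G'\vee p$. By induction on rank $b(G')$ is a basis of $G'$, so $b(G)=b(G')\cup\{p\}$ is a basis of $G$. For the converse, $\gen I$ is a sublattice by Lemma \ref{basic} i) and iii), and a flat $G\notin\gen I$ appears at the last point of $b(G)$.
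\end{proof}

Thus for $C=\emptyset$ every quasi principal geometry has a construction order. Rich ordered geometries exist for every $C$. Add independent points to $C$ until the rank is $n$, and then make $\omega$ principal extensions, using each flat of rank at least $2$ infinitely often.

\section{Closed Sets}

In this section we study the sets of points that can be moved to the beginning of a construction. Throughout, $M$ and $N$ are ordered geometries.

\begin{definition}
A set $X\subseteq P(M)$ is \emph{closed} if $C\subseteq X$, $\pi(p)\in\gen X$ for all $p\in X-C$, and $b(G)\subseteq X$ for all $G\in\gen X$.
\end{definition}

Initial segments containing $C$ are closed. Every set $A$ of points lies in a least closed set $\cl(A)$, of size at most $|A|+\aleph_0$. If $X$ is closed, then $\gen X$ is a sublattice, by Lemma \ref{basic} iii). A closed set remains closed in any elementary extension of $(M,\lhd)$.

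\begin{lemma}\label{trace}
If $X$ is closed and $G\neq1$, then $b(G)\cap X=b(G_X)$.
\end{lemma}

\begin{proof}
We have $b(G_X)\subseteq X$. Let $q\in b(G_X)$. If $q\in C$, then $q\in b(G)$, because $G$ and $G_X$ contain the same points of $C$. Suppose that $q\notin C$ and $q\notin b(G)$. Then $\pi(q)\leq G$, and since $\pi(q)\in\gen X$ we get $\pi(q)\leq G_X$. This contradicts Lemma \ref{basic} ii). So the independent subset $b(G)\cap X$ of $G_X$ contains the basis $b(G_X)$, and they are equal.
\end{proof}

\begin{lemma}\label{onepoint}
Let $X$ be closed, $p\notin X$ and $\pi(p)\in\gen X$. Then $X\cup\{p\}$ is closed, and for all $G\in\gen X$,
\[ r(G\vee p)=\min\{r(G)+1,\ r(G\vee\pi(p))\}. \]
\end{lemma}

\begin{proof}
Since $p\notin b(G)$, we have $p\leq G$ if and only if $\pi(p)\leq G$. This gives the formula. Now suppose that $G\in\gen X$ and $H=G\vee p\notin\gen X$. A flat $K\in\gen X$ below $H$ is below $G$, since otherwise $H=G\vee K$. Apply this to the points of $C$, to $\pi(p)$, and to the parents of the points of $b(G)-C$. By Lemma \ref{basic} ii) we get $b(G)\cup\{p\}\subseteq b(H)$, and equality follows by counting.
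\end{proof}

\begin{lemma}\label{reorder}
\begin{enumerate}[i)]
\item Let $X$ be closed. Move $X$ in front of its complement, keeping the order within each of the two parts. The result is a construction order with the same $b$ and $\pi$.
\item Let $X\supseteq C$ be an initial segment. Replace the order of $X$ by one which begins with $C$ and satisfies (O1) and (O2) within $\gen X$. The result is a construction order of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $p\leq G\neq1$ with $p\notin b(G)$. Then $p$ is in the span of the points of $b(G)$ that precede it in the new order. For $p\in X$ this follows from Lemma \ref{trace} and Lemma \ref{basic} i). For $p\notin X$ it holds because $p$ loses no predecessors. By induction along $b(G)$, the new order therefore selects the same basis $b(G)$. The points of $b(\pi(p))$ still precede $p$. Finally, if $G\neq1$ contains $p$ and is spanned by new predecessors of $p$, then $p\notin b(G)$, so $\pi(p)\leq G$.

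ii) Points outside $X$ keep their sets of predecessors. So their parents and the sets $b(G)-X$ are unchanged, while $b(G)\cap X$ is replaced by another basis of $G_X$.
\end{proof}

In particular, by Proposition \ref{compare},
\begin{equation}\label{elemstrong}
(M,\lhd)\prec(N,\lhd)\quad\text{implies}\quad M\preccurlyeq^*N.
\end{equation}

\begin{definition}
Let $X\subseteq P(M)$ be closed. A map $f:X\to P(N)$ that preserves the ranks of finite sets induces an isomorphism $\gen X\to\gen{f(X)}$, also written $f$. We call $f$ a \emph{$\pi$-embedding} if in addition it fixes $C$ pointwise and $\pi(f(p))=f(\pi(p))$ for all $p\in X-C$.
\end{definition}

For a $\pi$-embedding, Lemma \ref{basic} ii) gives $f(b(G))\subseteq b(f(G))$, and equality follows by counting. Hence $f(X)$ is closed and $f^{-1}$ is a $\pi$-embedding.

\begin{lemma}\label{union}
If $X$ and $Y$ are closed, then so is $X\cup Y$. Suppose that $f:X\to P(N)$ and $g:Y\to P(N)$ are $\pi$-embeddings which agree on $X\cap Y$, and that $f(X)\cap g(Y)=f(X\cap Y)$. Then $f\cup g$ is a $\pi$-embedding.
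\end{lemma}

\begin{proof}
Let $A\subseteq X\cup Y$ be finite with $J=\bigvee A\neq1$. By Lemma \ref{trace}, $A\cap X$ lies in the span of $b(J)\cap X$, and $A\cap Y$ lies in the span of $b(J)\cap Y$. So $b(J)\cap(X\cup Y)$ spans $J$, which means that $b(J)\subseteq X\cup Y$. Thus $X\cup Y$ is closed.

The map $h=f\cup g$ is injective, and the same observation shows that $h(A)$ lies in the span of $h(b(J))$. Hence $r(h(A))\leq r(A)$, and this is trivially true when $r(A)=n$. Applying the argument to $f^{-1}$ and $g^{-1}$ gives the opposite inequality.
\end{proof}

\section{Elementary Equivalence}

We first compare rich ordered geometries, and then remove the assumption of richness. Let $L_\pi=L(C)\cup\{\pi\}$, where $\pi$ takes the value $1$ on $C$ and on the flats that are not points.

\begin{lemma}\label{extension}
Let $X\subseteq Y$ be closed sets in an ordered geometry $M$, and let $(N,\lhd)$ be rich and $(|Y|+\aleph_0)^+$-saturated. Then every $\pi$-embedding $f:X\to P(N)$ extends to $Y$.
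\end{lemma}

\begin{proof}
By Lemma \ref{reorder} we may assume that $X$ is an initial segment. Fix a finite $Z\subseteq Y-X$. Put $W=X\cup Z$ and $W_p=\{q\in W:q\lhd p\}$. For $p\in Z$, consider the flats $G\geq p$ with $b(G)\subseteq W_p$. They include $1$, and by Lemma \ref{basic} iii) they are closed under meets. So there is a least one, $\rho(p)$. We have $\pi(p)\leq\rho(p)$, with equality if $b(\pi(p))\subseteq W$.

We extend $f$ to a map $h:W\to P(N)$, going through $Z$ in increasing order. Write $\widetilde G=\bigvee h(b(G))$ for $G\neq1$, and $\widetilde1=1$. We take for $h(p)$ a child of $\widetilde{\rho(p)}$ outside $h(W_p)$.

\begin{claim}\label{lower}
This is possible, the range of $h$ is closed at each step, and $r(h(A))\geq r(A)$ for all finite $A\subseteq W$.
\end{claim}

\noindent\emph{Proof.} Assume the claim for $W_p$. Then $\widetilde{\rho(p)}$ has rank at least $2$, so by richness and saturation it has a child outside $h(W_p)$. By Lemma \ref{onepoint} the range remains closed, and for finite $A\subseteq W_p$,
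\begin{align*}
r(h(A\cup\{p\}))&=\min\{r(h(A))+1,\ r(\textstyle\bigvee h(A)\vee\widetilde{\rho(p)})\}\\
&\geq\min\{r(A)+1,\ r(\textstyle\bigvee A\vee\rho(p))\}\geq r(A\cup\{p\}).
\end{align*}
This proves the claim.

\begin{claim}\label{upper}
If $b(G)\subseteq W$, $p\in W$ and $p\leq G$, then $h(p)\leq\widetilde G$.
\end{claim}

\noindent\emph{Proof.} We may assume that $G\neq1$ and $p\notin b(G)$. If $p\in X$, then $p$ is in the span of $b(G)\cap X$, and $f$ preserves ranks. For $p\in Z$ we use induction. The span $G'$ of the points of $G$ before $p$ contains $p$, and $b(G')\subseteq W_p$ by Lemma \ref{basic} i). Hence $\rho(p)\leq G$. The induction hypothesis applies to the points of $b(\rho(p))$, so $h(p)\leq\widetilde{\rho(p)}\leq\widetilde G$. This proves the claim.

\smallskip
By the two claims, $r(h(A))=r(A)$ whenever $A\cup b(\bigvee A)\subseteq W$. Also, $\pi(h(p))=\widetilde{\pi(p)}$ whenever $p\in Z$ and $b(\pi(p))\subseteq W$. Being a $\pi$-embedding of $Y$ that extends $f$ is expressed by a set of first-order conditions of these two kinds. Since $Y$ is closed, any finitely many of them are satisfied by $h$ when $Z$ is large enough. By saturation they can all be satisfied at once.
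\end{proof}

\begin{proposition}\label{richqe}
Every $\pi$-embedding between closed subsets of rich ordered geometries is $L_\pi$-elementary.
\end{proposition}

\begin{proof}
Pass to $\kappa$-saturated elementary extensions of the two ordered geometries, where $\kappa$ is uncountable and larger than the domain of the map. A $\pi$-embedding $f$ with domain $X$ gives an isomorphism between the $L_\pi$-substructures $\gen X$ and $\gen{f(X)}$. By Lemma \ref{extension}, applied to $f$ and to $f^{-1}$, these isomorphisms with $|X|<\kappa$ form a back-and-forth system.
\end{proof}

An ordered geometry with infinite lines may have no children of flats of rank greater than $2$, apart from its first few points. We create such children by finding an infinite descending construction in an elementary extension and reversing it.

\begin{lemma}\label{enrich}
Let $M$ be an ordered geometry with infinite lines. Then there is a rich ordered geometry $N$ such that $M\prec N$ as lattices and $(P(M),\lhd)$ is an initial segment of $N$.
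\end{lemma}

\begin{proof}
It suffices to find, for one flat $F\in M$ of rank $k\geq2$, an ordered geometry $N$ with the last two properties in which $F$ has a new child. Indeed, we can then iterate along an elementary chain. The values of $b$ and $\pi$ at one stage are not changed by adding later points, so unions of such chains are ordered geometries, and suitable bookkeeping makes the final union rich.

Let $(N,\lhd)$ be an $|M|^+$-saturated elementary extension of $(M,\lhd)$. By Lemma \ref{basic} iv), each line of $N$ has more than $|M|$ children. If $k=2$, we move $P(M)$ to the front by Lemma \ref{reorder} and are done.

Suppose that $k\geq3$. Let $c_0,c_1,\dots$ list a basis of $F$ in $M$ periodically, with period $k$. There are distinct points $q_0,q_1,\dots\leq F$ outside $M$ such that
\[ \pi(q_i)=\ell_i,\quad\text{where }\ell_i=q_{i+1}\vee c_i. \]
By saturation it is enough to find $q_0,\dots,q_m$ for each $m$. For this, take any $q_m\leq F$ outside $M$, and choose $q_{m-1},\dots,q_0$ in turn as new children of the required lines. Note that $q_i,q_{i+1},c_i$ are three distinct points of $\ell_i$. Put $Q=\{q_i:i<\omega\}$ and $X=P(M)\cup Q$, and write $G_M$ for $G_{P(M)}$.

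Let $G\in\gen X$ with $F\not\leq G$. Say that $j$ and $j+1$ are \emph{linked} if $\ell_j\leq G$. This divides $\{j:q_j\leq G\}$ into maximal intervals of consecutively linked indices, which we call \emph{runs}. Each run is finite, because $k$ consecutive links would put a basis of $F$ in $G$. If $j$ and $j+1$ are linked, then $c_j\leq G_M$. So any one point of a run spans, together with $G_M$, all the points of that run. By Lemma \ref{basic} ii), $q_j\in b(G)$ exactly when $j$ is the greatest index of a run. Since $b(G)\cap P(M)$ spans $G_M$, it follows that $b(G)\cap X$ spans $G$. Hence $b(G)\subseteq X$, and
\begin{equation}\label{runs}
\text{the number of runs is }r(G)-r(G_M).
\end{equation}
The flats of $\gen X$ that contain $F$ belong to $M$. We conclude that $X$ is closed.

By Lemma \ref{reorder} i), we can put $P(M)$ first, then $Q$, then the remaining points. Now replace the order of $Q$ by $q_0\lhd q_1\lhd\cdots$. We check the hypotheses of Lemma \ref{reorder} ii). Condition (O1) holds because it holds in $M$ and $Q$ is now well-ordered. For (O2), suppose that
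\[ q_i\leq G\in\gen{P(M)\cup\{q_j:j<i\}}. \]
If $F\not\leq G$, then $G$ is spanned by $G_M$ and one point from each run that contains an index below $i$. By \eqref{runs}, every run contains such an index. Applied to the run of $i$, this gives $i>0$ and $\ell_{i-1}\leq G$. If $F\leq G$ and $i>0$, then again $\ell_{i-1}\leq G$. So the least such $G$ is $F$ when $i=0$, and is $\ell_{i-1}=q_{i-1}\vee c_{i-1}$ when $i>0$. We have obtained a construction order in which $q_0$ is a child of $F$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ and $N$ be ordered geometries with infinite lines.
\begin{enumerate}[i)]
\item Every $\pi$-embedding of a closed subset of $M$ into $N$ is $L(C)$-elementary.
\item $M$ and $N$ have the same $L(C)$-theory $T_n(C)$, and this theory is decidable.
\item If $M\preccurlyeq^*B$ and $B$ has infinite lines, then $M\prec B$.
\end{enumerate}
In particular, all quasi principal geometries of rank $n$ with infinite lines are models of one complete decidable theory $T_n=T_n(\emptyset)$.
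\end{theorem}

\begin{proof}
For i), extend $M$ and $N$ by Lemma \ref{enrich}. The map is still a $\pi$-embedding, so Proposition \ref{richqe} applies. For ii), apply i) to the identity map of $C$. It follows that $T_n(C)$ is the set of $L(C)$-consequences of the axioms for ordered geometries with infinite lines. Being complete and recursively enumerable, it is decidable. For iii), order $B$ by Proposition \ref{compare} and apply i) to the inclusion map.
\end{proof}

If $C$ has rank $n$, then its lattice of flats is the sublattice $\gen C$. So every finite geometry is a sublattice of a model of one of the theories $T_n(C)$.

\section{Stability and Ampleness}

In this section we place $T_n(C)$ in the stability hierarchy. We work in a large saturated rich ordered geometry, and write $T^\pi$ for its $L_\pi$-theory. Since flats are joins of points, it is enough to consider tuples of points. By Lemma \ref{basic} ii), the finite set $b(G)$ is $L_\pi$-definable from $G$. Hence $\cl(A)\subseteq\acl(A)$ in $T^\pi$, and the points of an $L_\pi$-elementary substructure form a closed set.

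Let $X$ be closed and let $\bar a$ be a finite tuple of points. Enumerate the countable set $\cl(\bar a)$, beginning with $\bar a$. The resulting \emph{description} of $\bar a$ over $X$ records the rank of each finite set of entries, the positions of $b(\pi(p))$ for each entry $p\notin C$, and the positions and values of the entries that lie in $X$. By Lemma \ref{union}, if two tuples have a common description, then one is sent to the other by a $\pi$-embedding that fixes $X$ pointwise. So they have the same type over $X$.

\begin{theorem}\label{stable}
$T_n(C)$ is stable and interprets no infinite group.
\end{theorem}

\begin{proof}
Both properties pass to reducts, so we prove them for $T^\pi$. Over an infinite closed set of size $\lambda$ there are at most $\lambda^{\aleph_0}$ descriptions. Hence $T^\pi$ is stable.

\begin{claim}
If $M$ is a small model of $T^\pi$, then $\bar a\ind_M\bar c$ if and only if $\cl(\bar a)\cap\cl(\bar c)\subseteq M$.
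\end{claim}

\noindent\emph{Proof.} The condition is necessary because $\cl\subseteq\acl$. Assume that it holds. Let $\bar a'$ be the image of $\bar a$ under an automorphism over $M$, chosen so that $\bar a'\ind_M\bar c$. The closures of both $\bar a$ and $\bar a'$ meet the closed set $X=P(M)\cup\cl(\bar c)$ only inside $M$. So the two tuples have a common description over $X$, and hence the same type over $X$. This proves the claim.

\smallskip
By Lemma \ref{union} we have $\cl(\bar a\bar c)=\cl(\bar a)\cup\cl(\bar c)$. Consequently, a tuple that is independent over $M$ from each of $\bar a$ and $\bar c$ is independent from $\bar a\bar c$.

Suppose that an infinite group is interpreted over $M$. Choose tuples $\bar a\ind_M\bar c$ that represent generic elements $g$ and $h$. Choose a representative $\bar d$ of $gh$ that is independent from $\bar a\bar c$ over $M\cup\{gh\}$. By genericity, $gh$ is independent over $M$ from each of $\bar a$ and $\bar c$, and therefore so is $\bar d$. It follows that $\bar d\ind_M\bar a\bar c$. Then the generic element $gh$ is algebraic over $M$, which is impossible.
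\end{proof}

The next proof uses the triangle from the counterexample to smoothness in \cite{HP1}.

\begin{theorem}\label{unsuper}
$T_n(C)$ is not superstable.
\end{theorem}

\begin{proof}
Let $\theta(x,z,a,a')$ say that there are $u,v$ such that $x,z,a,a',u,v$ are six distinct points, $u,v,z$ are not collinear, and
\[ x\leq s=u\vee v,\qquad a\leq t=u\vee z,\qquad a'\leq t'=v\vee z. \]

\begin{claim}\label{finite}
For each $x$ there are only finitely many triples $(z,a,a')$ such that $a$ and $a'$ are free and $\theta(x,z,a,a')$ holds.
\end{claim}

\noindent\emph{Proof.} We use Lemma \ref{basic} iv), noting that a free point comes after all of $C$. The last of the six points is a child of each side on which it lies. So it is neither free nor a vertex of the triangle. Hence it is $x$, and $s=\pi(x)$. The last of the other five is a child of each of $t,t'$ on which it lies, so it is $u$ or $v$. By symmetry assume that it is $u$. Then $t=\pi(u)$, and so $u\in b(s)$. The last of $a',v,z$ is a point $w\in\{v,z\}$ with $t'=\pi(w)$, and so $w\in b(s)\cup b(t)$. Thus $x$ leaves finitely many choices for $t$ and $t'$. Finally, $z=t\wedge t'$, $a\in b(t)$ and $a'\in b(t')$. This proves the claim.

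\smallskip
Let $E$ be a set of $\lambda=\beth_\omega$ free points. No three of them are collinear. For a sequence $\eta=(a_0,a_0',a_1,a_1',\dots)$ of distinct members of $E$, let $\Sigma_\eta(x_0)$ consist of the formulas
\[ \exists x_1\dots x_{m+1}\ \bigwedge_{i\leq m}\theta(x_i,x_{i+1},a_i,a_i')\qquad(m<\omega). \]
To satisfy the $m$-th formula, start with a point $x_{m+1}$ off the line $a_m\vee a_m'$ and go down. Given $x_{i+1}$ off $a_i\vee a_i'$, choose third points $u$ on $a_i\vee x_{i+1}$ and $v$ on $a_i'\vee x_{i+1}$, and then a third point $x_i$ on $u\vee v$. Since lines are infinite, for $i>0$ we can keep $u$, and then $x_i$, off $a_{i-1}\vee a_{i-1}'$. So each $\Sigma_\eta$ is consistent.

By Claim \ref{finite}, the sequences $\eta$ for which a given point satisfies $\Sigma_\eta$ are branches of a finitely branching tree. Hence a complete type over $E$ contains at most $2^{\aleph_0}$ of the sets $\Sigma_\eta$. There are therefore at least $\lambda^{\aleph_0}>\lambda$ types over $E$. But a countable superstable theory is stable in every cardinal $\geq2^{\aleph_0}$.
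\end{proof}

\begin{corollary}\label{different}
$\K^n\neq\K^n_*$.
\end{corollary}

\begin{proof}
Let $C=\emptyset$. In a well-ordered construction the closure of each point is finite, by induction using Lemmas \ref{onepoint} and \ref{union}. Counting descriptions and applying Theorem \ref{main}, we see that a principal geometry with infinite lines realizes only countably many types over any countable set. Take an $\aleph_1$-saturated elementary extension of such a geometry with its order. It is quasi principal by \eqref{elemstrong}. It is not principal, because $T_n$ is not $\omega$-stable.
\end{proof}

We recall the notion of ampleness, due to Pillay \cite{Pillay} and Evans \cite{E1}. For the rest of this section, independence and algebraic closure are those of $T_n(C)^{\mathrm{eq}}$.

\begin{definition}
A stable theory is \emph{$k$-ample} if, after naming parameters, there are $a_0,\dots,a_k$ such that:
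\begin{enumerate}[i)]
\item $a_k$ is not independent from $a_0$;
\item $a_{i+1}\dots a_k\ind_{a_i}a_0\dots a_{i-1}$ for $0<i<k$;
\item $\acl(a_0\dots a_{i-1}a_i)\cap\acl(a_0\dots a_{i-1}a_{i+1})=\acl(a_0\dots a_{i-1})$ for $0\leq i<k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{ample}
$T_n(C)$ is $(n-2)$-ample.
\end{theorem}

\begin{proof}
By Lemma \ref{onepoint}, any set of free points is closed once we add $C$, and its permutations are $\pi$-embeddings. So the free points form an indiscernible set. Name an infinite set $E$ of them, and let $e_1,\dots,e_{n-1}$ be further free points. The type of each $e_j$ over $E$ and the others is finitely satisfiable in $E$, so the $e_j$ are independent. Put
\[ a_i=e_1\vee\dots\vee e_{i+1}\qquad(0\leq i\leq n-2). \]
No hyperplane contains $n$ free points. Hence the formula ``$x$ is a hyperplane containing $a_0$'' divides, which gives i). Condition ii) holds because $a_{i+1},\dots,a_{n-2}$ are definable from $a_i$ and $e_{i+2},\dots,e_{n-1}$.

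For iii), put $D=C\cup E\cup\{e_1,\dots,e_i\}$, $e=e_{i+1}$, $e'=e_{i+2}$ and $\ell=e\vee e'$. Let $S$ consist of $e$, $e'$ and countably infinitely many children of $\ell$. By Lemma \ref{onepoint}, the set $X=D\cup S$ is closed, and for finite $A\subseteq D$ and $B\subseteq S$,
\[ r(A\cup B)=\min\{n,\ r(A)+\min\{|B|,2\}\}. \]
So a permutation $\sigma$ of $S$, extended by the identity on $D$, preserves ranks. Move $X$ to the front, and then transport its order along $\sigma$. By Lemma \ref{reorder} this gives a second construction order of the same geometry, and $\sigma$ is a $\pi$-embedding from the first ordered geometry to the second. By Theorem \ref{main}, $\sigma$ is $L(C)$-elementary.

Thus $S$ is an infinite indiscernible set over $D\ell$, so $e$ and $e'$ have the same type over $\acl(D\ell)$. Let $\bar a=a_0\dots a_{i-1}$, and let $d$ belong to the left side of iii). Then $d\in\acl(\bar ae)$, and both $d$ and $\bar a$ lie in $\acl(D\ell)$. Hence also $d\in\acl(\bar ae')$. Since $e\ind_{\bar a}e'$, we get $d\in\acl(\bar a)$.
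\end{proof}

\section{The Monster Plane}

We now return to the classes of \cite{HP1}. From here on $C=\emptyset$. Our first result, valid in every rank, describes elementary substructures in terms of principal extensions alone.

\begin{theorem}\label{plus}
Let $A$ be a substructure of $B$, and suppose that each of them has infinite lines and admits a construction order. Then $A\prec B$ if and only if there is a geometry $D$ with $A\preccurlyeq^*D$ and $B\preccurlyeq^*D$. If $B\preccurlyeq^*B'$ for some $B'\in\K^n_*$, then $D$ can be taken in $\K^n_*$.
\end{theorem}

\begin{proof}
Given $D$, we may assume after further principal extensions that it has infinite lines. Then $A\prec D$ and $B\prec D$ by Theorem \ref{main}, so $A\prec B$.

Conversely, suppose that $A\prec B$. By the Keisler--Shelah theorem \cite{Shelah}, elementarily equivalent structures have isomorphic ultrapowers. Applying it with constants for $A$, we find an ultrafilter $U$ and an isomorphism $A^U\cong B^U$ over $A$. By \eqref{elemstrong} we have $A\preccurlyeq^*A^U$ and $B\preccurlyeq^*B^U$, so $D=B^U$ works.

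For the last statement, give $B'$ a construction order in which $P(B)$ is an initial segment. The ultrapower of this order shows that $B^U\preccurlyeq^*(B')^U$. Since $B'\preccurlyeq^*(B')^U$, the geometry $D=(B')^U$ is quasi principal.
\end{proof}

For planes, the existence of a construction order is a first-order property.

\begin{definition}
A plane, that is, a geometry of rank $3$, is \emph{$1$-open} if every finite non-empty set $Z$ of points has a member that lies on at most one line containing three or more points of $Z$.
\end{definition}

\begin{proposition}\label{open}
A plane admits a construction order if and only if it is $1$-open.
\end{proposition}

\begin{proof}
Given a construction order, the last point of $Z$ is as required, by Lemma \ref{basic} iv).

Conversely, suppose that the plane is $1$-open. We first order its points and lines together, so that each point comes after at most one line through it, and each line comes after at most two of its points. By compactness it suffices to do this for a finite set $Z$ of points and finitely many lines. Removing one point at a time, order $Z$ so that each point lies on at most one line containing two earlier points. Then place each line between its second point in $Z$ and the next point of $Z$. A line with fewer than two points in $Z$ goes at the end.

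Now, for each line $\ell$ that comes after only $j<2$ of its points, move $2-j$ of its later points to just before $\ell$. A point $p$ moved for $\ell$ came before all the other lines through $p$, and it still does. So no point is moved twice, and the order of all other incident pairs is unchanged. Afterwards each line $\ell$ comes after exactly two of its points. These form $b(\ell)$, so (O1) holds for the induced order on points. A line that contains $p$ and two earlier points must come before $p$. There is at most one such line, so (O2) holds.
\end{proof}

We recall the relevant definitions from \cite[Section 6]{HP1}. The class $\K^3_+$ consists of the planes $A$ for which there are $B\in\K^3_*$ and a Boolean sublattice $A_0$ of $A$ with three atoms such that $A_0,A\preccurlyeq^*B$. For $A,B\in\K^3_+$, the relation $A\preccurlyeq^+B$ means that $A$ is a substructure of $B$ and that $A,B\preccurlyeq^*D$ for some $D\in\K^3_*$. It is proved there that $(\K^3_+,\preccurlyeq^+)$ is an $\mathrm{AEC}$ with countable L\"owenheim--Skolem number, amalgamation, joint embedding and arbitrarily large models. It is also proved that this class is stable in every infinite $\kappa$ with $\kappa^\omega=\kappa$. Let $\mathfrak M$ be its monster model.

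\begin{theorem}\label{monster}
\begin{enumerate}[i)]
\item The models of $T_3$ are exactly the $1$-open planes with infinite lines.
\item $\mathrm{Th}(\mathfrak M)=T_3$. In particular this theory is decidable, stable and not superstable.
\item If $A,B\in\K^3_+$ have infinite lines, then $A\preccurlyeq^+B$ if and only if $A\prec B$.
\item $(\K^3_+,\preccurlyeq^+)$ is stable in an infinite cardinal $\kappa$ if and only if $\kappa^\omega=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) These planes form an elementary class. By Proposition \ref{open} and Theorem \ref{main}, its theory is $T_3$.

ii) Every member of $\K^3_+$ is a substructure of a quasi principal plane, and so it is $1$-open. A line $\ell$ of $\mathfrak M$ belongs to some countable $A\preccurlyeq^+\mathfrak M$. Choose $B\in\K^3_*$ with $A\preccurlyeq^*B$, and add infinitely many points on $\ell$ by principal extensions. The result is a $\preccurlyeq^+$-extension of $A$. By the L\"owenheim--Skolem and coherence axioms, $A$ has a countable $\preccurlyeq^+$-extension in which $\ell$ is infinite, and this embeds in $\mathfrak M$ over $A$. So $\mathfrak M$ has infinite lines, and i) applies.

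iii) Members of $\K^3_+$ admit construction orders by Proposition \ref{open}. So this is a case of Theorem \ref{plus}.

iv) Suppose that $\kappa^\omega>\kappa$. Since $T_3$ is not superstable, it is unstable in $\kappa$. By \eqref{elemstrong} it has a $\kappa^+$-saturated quasi principal model $B$. This model realizes more than $\kappa$ first-order types over some $A\preccurlyeq^+B$ of size $\kappa$. A $\preccurlyeq^+$-embedding of $B$ into $\mathfrak M$ is elementary by iii). Elements with different first-order types over $A$ lie in different orbits of $\mathrm{Aut}(\mathfrak M/A)$, so there are more than $\kappa$ Galois types over $A$. The other direction is the result of \cite{HP1} quoted above.
\end{proof}

In higher rank our axioms mention the order, and Theorem \ref{ample} gives only a lower bound. This leaves the following questions.

\begin{oproblem}
Is $T_n$ axiomatized, for $n\geq4$, by its universal consequences together with the axioms for geometries with infinite lines? Does $T_n$ fail to be $(n-1)$-ample?
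\end{oproblem}

\begin{thebibliography}{99}
\bibitem{AT} A.-M. Ammer and K. Tent, \emph{On the model theory of open generalized polygons}, preprint, 2023.
\bibitem{BMZ} A. Baudisch, A. Martin-Pizarro and M. Ziegler, \emph{Ample hierarchy}, Fund. Math. 224 (2014).
\bibitem{Crapo} H. H. Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards 69B (1965).
\bibitem{E1} D. M. Evans, \emph{Ample dividing}, J. Symbolic Logic 68 (2003), 1385--1402.
\bibitem{E2} D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. 72 (2005), 351--363.
\bibitem{E3} D. M. Evans, \emph{Matroid theory and Hrushovski's predimension construction}, arXiv:1105.3822.
\bibitem{HP1} T. Hyttinen and G. Paolini, \emph{Beyond abstract elementary classes: on the model theory of geometric lattices}, arXiv:1512.01457.
\bibitem{HP2} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, arXiv:1811.03351.
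\bibitem{Mason} J. H. Mason, \emph{On a class of matroids arising from paths in graphs}, Proc. London Math. Soc. 25 (1972).
\bibitem{Mer} O. Mermelstein, \emph{The generic flat pregeometry}, arXiv:2001.00609.
\bibitem{Pao} G. Paolini, \emph{A new $\omega$-stable plane}, arXiv:1709.06789.
\bibitem{PQ} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv:2411.10792.
\bibitem{Pillay} A. Pillay, \emph{A note on CM-triviality and the geometry of forking}, J. Symbolic Logic 65 (2000).
\bibitem{Shelah} S. Shelah, \emph{Every two elementarily equivalent models have isomorphic ultrapowers}, Israel J. Math. 10 (1971).
\bibitem{Tent} K. Tent, \emph{The free pseudospace is $n$-ample, but not $(n+1)$-ample}, J. Symbolic Logic 79 (2014).
\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.
\end{thebibliography}

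\end{document}
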